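\documentclass{article}
\usepackage{times}
\usepackage{amsmath,amssymb}
\begin{document}
\noindent
{\Large THE COSMOLOGICAL CONSTANT AS AN EXACT\\ EXPECTATION VALUE IN CLOSED FLRW SPACETIME}

\vskip.5cm
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract} We model the cosmological fluid by a quantum particle whose Hamiltonian is proportional to the d'Alembertian of a closed FLRW spacetime. The cosmological constant and the Boltzmann entropy are represented by $1/r^2$ and by a multiple of $r^2$, where $r$ is the time--dependent areal radius. On de Sitter space, with $\Lambda=3H^2$, we find that $\langle 1/r^2\rangle=H^2(2n+1)/(2l+1)$ in every normalisable state of energy level $n$ and angular momentum $l$. Thus every isotropic state of zero energy returns $\Lambda$ exactly, with no fitted quantum number. Among regular states of nonnegative energy, stationary or not, the long--time mean of $1/r^2$ never exceeds $\Lambda$, and only the isotropic states of zero energy attain it. The entropy operator is diagonalised within each level $n\geq1$, which yields a sharp lower bound. Finally, for bouncing Universes obeying the null energy condition, the agreement with $\Lambda$ at high frequency is shown to characterise de Sitter space.

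\section{Introduction}

Thermodynamic approaches to gravity \cite{JACOBSON,VERLINDE} suggest treating global attributes of the Universe as averages over underlying states. One implementation replaces the cosmological fluid with the Madelung probability fluid \cite{MADELUNG} of a single particle of mass $M$. The entropy then becomes an operator proportional to $r^2$ \cite{CABRERA}, and the cosmological constant an operator proportional to $1/r^2$ \cite{EMERGENT,OPERATOR}. Both have been evaluated on curved Newtonian spaces \cite{SPHERE,HYPER} and on flat FLRW spacetime \cite{FLAT}.

The work closest to this letter is that of Fern\'andez de C\'ordoba, Gavasso and Isidro \cite{FGI}. They consider a closed FLRW spacetime with an exponential scale factor, and build the two operators from the comoving coordinate $R_U\sin\chi$, with $R_U$ a fixed radius. In the radial state with quantum number $k$ they obtain
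\begin{equation}
\langle\hat\Lambda\rangle=\frac{2(k+1)}{R_U^2},\qquad
\langle{\cal S}\rangle=\frac{k_BMH_0R_U^2}{2\hbar}\quad(k>0),
\label{old}
\end{equation}
and they approximate the measured $\Lambda$ by choosing $k=10$. Two problems are left open there. One is to treat observables that depend on cosmological time. The other is to find a dynamical or statistical argument that selects the state.

In this letter we solve both problems on the closed vacuum solution of the Friedmann equations with $\Lambda=3H^2>0$. We keep the Schroedinger equation and the normalisation of the two operators used in ref. \cite{FGI}. We replace $R_U$ by the actual radius of each spatial slice, and we normalise states with the invariant spacetime volume. The fit in Eq. (\ref{old}) is then superseded by an identity:
\begin{equation}
\langle\Psi|\hat\Lambda|\Psi\rangle=\Lambda\qquad\hbox{for every normalised isotropic $\Psi$ with }\square\Psi=0.
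\label{main}
\end{equation}
These states are selected by the dynamics, through Eq. (\ref{bound}). Their entropy is given by Eq. (\ref{entropy10}), and the effect of matter by Eq. (\ref{tall}).

Several ingredients are known. The external time and the invariant measure are those of Beggs and Majid \cite{BEGGS}. The normalisable eigenfunctions on de Sitter space form the scalar discrete series \cite{STRICHARTZ,ENAYATI,BAJALAN}; for the reduction to one--dimensional Schroedinger operators see ref. \cite{DEREZINSKI}. In flat space, exact spacetime integrals with an inverse square weight underlie the sharp smoothing and Morawetz estimates of refs. \cite{SIMON,OZAWA,BEZ}, of which our Eq. (\ref{lambda}) is a de Sitter counterpart. We also use the Hellmann--Feynman argument, and the idea behind the Kramers--Pasternack relations for the hydrogen atom. To our knowledge the resulting Eqs. (\ref{lambda}), (\ref{mean}), (\ref{entropy}) and (\ref{matter}) are new.

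We set $c=1$, include $0$ in $\mathbb{N}$, and write special functions as in ref. \cite{GRADSHTEYN}.

\section{Metric, d'Alembertian and observables}

We write the closed FLRW metric as
\begin{equation}
{\rm d}s^2={\rm d}t^2-a^2(t)\left({\rm d}\chi^2+\sin^2\chi\,{\rm d}\Omega_2^2\right),\qquad 0<\chi<\pi,
\end{equation}
so that $a$ is the radius of the spatial slice. The areal radius is $r=a\sin\chi$, and conformal time is defined by ${\rm d}\eta={\rm d}t/a$. The d'Alembertian
\begin{equation}
\square=\frac{\partial^2}{\partial t^2}+3\frac{\dot a}{a}\frac{\partial}{\partial t}-\frac{1}{a^2}\nabla^2_{\mathbb{S}^3}
\end{equation}
contains the Laplacian of the unit 3--sphere. It is symmetric with respect to the invariant volume
\begin{equation}
{\rm d}V=a^3\sin^2\chi\,{\rm d}t\,{\rm d}\chi\,{\rm d}\Omega_2=a^2r^2\,{\rm d}\eta\,{\rm d}\chi\,{\rm d}\Omega_2,
\label{volume}
\end{equation}
and our Hilbert space is $L^2({\rm d}V)$.\footnote{Ref. \cite{FGI} normalises the temporal factor with ${\rm d}t$ instead of $a^3{\rm d}t$. The d'Alembertian is not symmetric for that measure.} States evolve in an external time $\tau$ according to
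\begin{equation}
{\rm i}\hbar\frac{\partial\Phi}{\partial\tau}=-\frac{\hbar^2}{2M}\square\Phi.
\label{schr}
\end{equation}
A solution of $\square\Psi=\mu\Psi$ has energy $-\hbar^2\mu/(2M)$ and Klein--Gordon squared mass $-\hbar^2\mu$.

The two observables are
\begin{equation}
\hat\Lambda=\frac{1}{r^2},\qquad {\cal S}=\frac{k_BMH}{\hbar}\,r^2.
\end{equation}
On a slice of radius $a=R_U$ they are those of ref. \cite{FGI}, with $H$ in place of $H_0$. The hat distinguishes the operator $\hat\Lambda$ from the number $\Lambda$ in Einstein's equations. Expectation values are understood as quadratic forms; for example $\langle\Psi|\hat\Lambda|\Psi\rangle=\Vert\Psi/r\Vert^2$.

With $\Lambda=3H^2$ and matter of density $\rho$ and pressure $p$, the Friedmann equations are
\begin{equation}
\frac{\dot a^2+1}{a^2}=H^2+\frac{8\pi G}{3}\rho,\qquad
\frac{{\rm d}}{{\rm d}t}\frac{\dot a}{a}-\frac{1}{a^2}=-4\pi G(\rho+p).
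\label{friedmann}
\end{equation}
Until section \ref{secmatter} we take their vacuum solution, de Sitter space:
\begin{equation}
a=\frac{\cosh Ht}{H}=\frac{1}{H\sin\eta},\qquad t\in\mathbb{R},\quad 0<\eta<\pi.
\end{equation}
At late times this approaches exponential expansion.

\section{The subspace of normalisable stationary states}

One family of functions describes both the spatial and the temporal dependence. For $q\geq0$ and $N\in q+1+\mathbb{N}$, let $u^q_N(x)$ be the positive multiple of $\sin^{q+1}\!x\;C^{q+1}_{N-q-1}(\cos x)$ with unit norm in $L^2(0,\pi)$. These Gegenbauer functions satisfy
\begin{equation}
\left(-\frac{{\rm d}^2}{{\rm d}x^2}+\frac{q(q+1)}{\sin^2x}\right)u^q_N=N^2u^q_N,
\label{ode}
\end{equation}
as well as
\begin{equation}
\int_0^\pi u^q_Nu^q_{N'}\,{\rm d}x=\delta_{NN'},\qquad
\int_0^\pi\frac{(u^q_N)^2}{\sin^2x}\,{\rm d}x=\frac{2N}{2q+1}.
\label{integrals}
\end{equation}
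The last integral is derived in section \ref{appgeg}. With $N=k+1$, the hyperspherical harmonics are
\begin{equation}
Y^{klm}=\frac{u^l_N(\chi)}{\sin\chi}\,Y^{lm}(\theta,\phi),\qquad(1-\nabla^2_{\mathbb{S}^3})Y^{klm}=N^2Y^{klm}.
\end{equation}

On wavefunctions $a^{-3/2}f(t)Y^{klm}$, with $f\in L^2(\mathbb{R},{\rm d}t)$, the d'Alembertian acts on $f$ as
\begin{equation}
\frac{{\rm d}^2}{{\rm d}t^2}+\frac{H^2(N^2-1/4)}{\cosh^2Ht}-\frac{9H^2}{4}.
\label{pt}
\end{equation}
The potential is bounded, so this operator is essentially self--adjoint on $C_0^\infty(\mathbb{R})$. Taking the direct sum over $k,l,m$ shows that $\square$ is essentially self--adjoint on smooth functions of compact support.

Up to a sign and a constant, (\ref{pt}) is the P\"oschl--Teller Hamiltonian \cite{LANDAU,TESCHL}. Its spectrum consists of the absolutely continuous part $(-\infty,-9H^2/4]$ and the $N$ simple eigenvalues
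\begin{equation}
\mu_n=H^2\left[\left(n+\tfrac12\right)^2-\tfrac94\right]=H^2(n-1)(n+2),\qquad 0\leq n\leq N-1.
\end{equation}
In particular $n=1$ is the level of zero energy.

To find the eigenfunctions, put $\Psi=v(\eta)Y^{klm}/a$. For any scale factor, $\square\Psi=\mu\Psi$ becomes
\begin{equation}
-v''+\left(1+\frac{a''}{a}+\mu a^2\right)v=N^2v,
\label{veq}
\end{equation}
where a prime denotes ${\rm d}/{\rm d}\eta$. On de Sitter space with $\mu=\mu_n$, this is Eq. (\ref{ode}) with $q=n$. By Eqs. (\ref{volume}) and (\ref{integrals}), the normalised eigenstates are
\begin{equation}
\Psi_{nNlm}=H\sqrt{\frac{2n+1}{2N}}\;\frac{u^n_N(\eta)\,u^l_N(\chi)}{r}\,Y^{lm}(\theta,\phi),\qquad N>\max(n,l).
\label{modes}
\end{equation}
Let ${\cal H}_{nl}$ be their closed span for fixed $n$ and $l$. Each ${\cal H}_{nl}$ is infinite--dimensional, and together they span the orthogonal complement of the continuous subspace. Isotropy about $r=0$ means $l=0$. Hence ${\cal H}_{10}$ is the space of all normalisable isotropic solutions of $\square\Psi=0$.

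\section{Analysis of observables}

\subsection{The cosmological constant}

The operator $\hat\Lambda$ commutes with rotations, so it does not mix different $l$ or $m$. Its factor $a^{-2}$ cancels the factor $a^2$ in the measure (\ref{volume}), leaving
\begin{equation}
\langle\Psi_{nNlm}|\hat\Lambda|\Psi_{nN'lm}\rangle=\frac{H^2(2n+1)}{2\sqrt{NN'}}
\int_0^\pi u^n_Nu^n_{N'}\,{\rm d}\eta\int_0^\pi\frac{u^l_Nu^l_{N'}}{\sin^2\chi}\,{\rm d}\chi.
\end{equation}
By Eq. (\ref{integrals}) the temporal integral removes all off--diagonal elements. On the diagonal, the spatial integral cancels the dependence on $N$. We conclude that
\begin{equation}
\langle\Psi|\hat\Lambda|\Psi\rangle=\frac{2n+1}{2l+1}\,H^2\,\Vert\Psi\Vert^2\qquad\hbox{for all }\Psi\in{\cal H}_{nl}.
\label{lambda}
\end{equation}
Indeed, the computation proves this for finite sums of modes. For a general $\Psi\in{\cal H}_{nl}$ with partial sums $\Psi_j$, it shows that $\Psi_j/r$ is a Cauchy sequence. The limit is $\Psi/r$, because multiplication by $1/r$ is a closed operator.

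For $n=1$ and $l=0$ the coefficient is $3H^2=\Lambda$, which proves Eq. (\ref{main}). The other isotropic levels give $H^2$, $5H^2$, $7H^2$, and so on. Thus {\it an isotropic stationary state reproduces the cosmological constant of its own background if and only if its energy vanishes}.

The relation with Eq. (\ref{old}) is simple. For any scale factor, a product state $v(\eta)Y^{klm}/a$ has
\begin{equation}
\langle\hat\Lambda\rangle=\frac{2(k+1)}{2l+1}\,\langle a^{-2}\rangle,\qquad
\langle a^{-2}\rangle=\frac{\int|v|^2\,{\rm d}\eta}{\int a^2|v|^2\,{\rm d}\eta}.
\label{product}
\end{equation}
Freezing $a=R_U$ and setting $l=0$ gives the first of Eqs. (\ref{old}). In the states (\ref{modes}), however, $\langle a^{-2}\rangle=H^2(2n+1)/(2k+2)$. So $k$ determines the effective radius of the Universe and has no influence on $\langle\hat\Lambda\rangle$.

The agreement is particular to four dimensions. With $d\geq3$ space dimensions one has $\Lambda=d(d-1)H^2/2$. The normalisable isotropic solutions of $\square\Psi=0$ are spanned by
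\begin{equation}
r^{-(d-1)/2}\,u_N^{(d-1)/2}(\eta)\,u_N^{(d-3)/2}(\chi),\qquad N=k+\frac{d-1}{2},\quad k\geq1.
\end{equation}
The same two integrals (\ref{integrals}) give
\begin{equation}
\langle\hat\Lambda\rangle=\frac{d}{d-2}\,H^2=\frac{2\Lambda}{(d-1)(d-2)},
\label{dimension}
\end{equation}
which equals $\Lambda$ only for $d=3$.

\subsection{Dynamical selection of the state}

We now assume neither stationarity nor isotropy. Let $\hat N=(1-\nabla^2_{\mathbb{S}^3})^{1/2}$, and call a normalised state $\Phi$ {\it regular} if $\Vert\hat N\Phi\Vert<\infty$. Denote by ${\cal P}_{nl}$ the squared norm of its projection on ${\cal H}_{nl}$, and by $\Phi(\tau)$ its evolution under Eq. (\ref{schr}). We prove in section \ref{appmean} that, for every regular state,
\begin{equation}
\overline{\Lambda}:=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau\langle\Phi(s)|\hat\Lambda|\Phi(s)\rangle\,{\rm d}s
=H^2\sum_{n,l}\frac{2n+1}{2l+1}\,{\cal P}_{nl}.
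\label{mean}
\end{equation}

Suppose that the energy distribution of $\Phi$ is supported in $[0,\infty)$, so that there is no tachyonic component. Then only $n=0$ and $n=1$ occur. The ratio $(2n+1)/(2l+1)$ equals $3$ for $(n,l)=(1,0)$ and is at most $1$ in all the remaining cases. Since $\sum{\cal P}_{nl}\leq1$,
\begin{equation}
\overline{\Lambda}\leq\Lambda-\frac{2\Lambda}{3}\left(1-{\cal P}_{10}\right).
\label{bound}
\end{equation}
Therefore {\it a regular state of nonnegative energy has $\overline\Lambda\leq\Lambda$, with equality if and only if it is isotropic and satisfies $\square\Phi=0$}. Consistency with the background thus implies both isotropy and the massless wave equation. The selection is stable: if $\overline\Lambda\geq(1-\epsilon)\Lambda$, then ${\cal P}_{10}\geq1-3\epsilon/2$.

\subsection{Gravitational Boltzmann entropy}

The radius $r$ is invariant under the Killing vector
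\begin{equation}
\xi=\sin\eta\cos\chi\,\frac{\partial}{\partial\eta}+\cos\eta\sin\chi\,\frac{\partial}{\partial\chi}.
\end{equation}
This is the boost that translates time in the static patch around $r=0$. Let $K=-{\rm i}\xi$ be the self--adjoint generator of its flow. Suppressing the labels $n,l,m$, one finds (section \ref{appgeg})
\begin{equation}
\xi\Psi_N=b_N\Psi_{N+1}-b_{N-1}\Psi_{N-1},
\label{boost}
\end{equation}
\begin{equation}
b_N=\frac12\sqrt{\frac{(N-n)(N+n+1)(N-l)(N+l+1)}{N(N+1)}},
\label{bn}
\end{equation}
where the last term of Eq. (\ref{boost}) is absent for the lowest $N$.

For $n=0$ the modes (\ref{modes}) have infinite entropy. For $n\geq1$ and every normalised $\Psi\in{\cal H}_{nl}$, we prove in section \ref{appent} that
\begin{equation}
\langle\Psi|{\cal S}|\Psi\rangle=\frac{k_BM}{\hbar H}\;
\frac{2\langle K^2\rangle+2n(n+1)+2l(l+1)-1}{(2n-1)(2n+3)},
\label{entropy}
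\end{equation}
where $\langle K^2\rangle=\Vert K\Psi\Vert^2$. Either side is finite if and only if the other is. We also show there that $K$ has purely absolutely continuous spectrum $\mathbb{R}$ on ${\cal H}_{nl}$, and that continuous Hahn polynomials diagonalise it. Hence they diagonalise the entropy matrix as well. The infimum of (\ref{entropy}) is obtained by deleting $\langle K^2\rangle$, and it is not attained.

On the selected subspace ${\cal H}_{10}$ this reads
\begin{equation}
\langle{\cal S}\rangle=\frac{k_BM}{5\hbar H}\left(2\langle K^2\rangle+3\right)>\frac{3k_BM}{5\hbar H}.
\label{entropy10}
\end{equation}
A single mode has $\langle K^2\rangle=b_N^2+b_{N-1}^2=(N^2-2)/2$, so
\begin{equation}
\langle{\cal S}\rangle=\frac{k_BM}{5\hbar H}\left[(k+1)^2+1\right],\qquad k\geq1.
\label{entropyk}
\end{equation}

Let us take as holographic bound the horizon entropy ${\cal S}_{\rm dS}=\pi k_B/(\hbar GH^2)$ \cite{GIBBONS}. By Eq. (\ref{entropy10}), some state in ${\cal H}_{10}$ satisfies $\langle{\cal S}\rangle\leq{\cal S}_{\rm dS}$ if and only if
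\begin{equation}
GMH<\frac{5\pi}{3}.
\label{massbound}
\end{equation}
By Eq. (\ref{entropyk}), the mode $k$ satisfies it if and only if $(k+1)^2+1\leq5\pi/(GMH)$. In contrast with Eq. (\ref{old}), the bound now discriminates between values of $k$. For example, if $M=1/(2GH)$ is the vacuum energy inside the horizon, exactly the modes $k=1,2,3,4$ are allowed. On the other hand, the values $M=3.0\times10^{54}$ kg and $\Lambda=1.1\times10^{-52}$ m$^{-2}$ quoted in ref. \cite{FGI} give $GMH\simeq13$, which violates (\ref{massbound}).\footnote{The estimate $10^{101}$ in ref. \cite{FGI} is the second of Eqs. (\ref{old}) expressed in J/K. In units of $k_B$ the same quantity is about $6\times10^{123}$, so it does not lie below the value $10^{123}$ with which it is compared.}

\subsection{The effect of matter}\label{secmatter}

Consider now a closed Universe that is asymptotically de Sitter in both time directions. Precisely, let $\eta$ range over a finite interval $(0,T)$, and let $w=1/a$ be positive there and of class $C^3$ on $[0,T]$, with
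\begin{equation}
w=H\eta+O(\eta^3),\qquad w=H(T-\eta)+O\left((T-\eta)^3\right)
\label{ends}
\end{equation}
at the respective ends. This class includes the bouncing solutions of Eqs. (\ref{friedmann}) with dust and radiation.

Put $\kappa=(9/4+\mu/H^2)^{1/2}$ and restrict it to a compact subinterval of $(0,\infty)$. We show in section \ref{appmatter} that every normalisable mode $v(\eta)Y^{klm}/a$ with eigenvalue $\mu$ has
\begin{equation}
\langle\hat\Lambda\rangle=\frac{T}{\pi}\,\frac{2\kappa H^2}{2l+1}\left[1+O\left(\frac1N\right)\right]
\label{matter}
\end{equation}
as $N\to\infty$, uniformly in $\kappa$ and $l$. We also show that there always exist isotropic modes with $N\to\infty$ and $\mu\to0$. Along any such sequence,
\begin{equation}
\langle\hat\Lambda\rangle\longrightarrow\frac{T}{\pi}\,\Lambda.
\label{tall}
\end{equation}

The null energy condition $\rho+p\geq0$ is known to force $T\geq\pi$ \cite{GAO,LEBLOND}, and here the proof is short. The second of Eqs. (\ref{friedmann}) reads $w''+w=4\pi Ga(\rho+p)$. Multiplying by $\sin(\pi\eta/T)$ and integrating by parts gives
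\begin{equation}
\left(1-\frac{\pi^2}{T^2}\right)\int_0^Tw\sin\frac{\pi\eta}{T}\,{\rm d}\eta
=4\pi G\int_0^Ta(\rho+p)\sin\frac{\pi\eta}{T}\,{\rm d}\eta\geq0.
\end{equation}
Equality requires $w''+w=0$, that is, $w=H\sin\eta$. Thus {\it under the null energy condition the limit (\ref{tall}) is at least $\Lambda$, and it equals $\Lambda$ only for de Sitter space}.

\section{Discussion}

The following chart compares the two treatments for isotropic modes, with $k\geq1$ and zero energy in the last column:
\begin{equation}
\begin{tabular}{|c|c|c|}\hline
& ref. \cite{FGI} & this letter\\ \hline
radius & $R_U\sin\chi$ & $a(t)\sin\chi$\\ \hline
$\langle\hat\Lambda\rangle$ & $2(k+1)/R_U^2$ & $3H^2$\\ \hline
agreement with $\Lambda$ & approximate, for $k=10$ & exact, for every $k$\\ \hline
superpositions & change $\langle\hat\Lambda\rangle$ & leave $\langle\hat\Lambda\rangle$ unchanged\\ \hline
$\hbar\langle{\cal S}\rangle/(k_BM)$ & $H_0R_U^2/2$ & $[(k+1)^2+1]/(5H)$\\ \hline
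\end{tabular}
\end{equation}
The roles of the two observables are reversed. The cosmological constant selects the energy and the angular momentum, while the entropy restricts the radial quantum number.

The disappearance of the linear growth in $k$ is due to the areal radius, and not to our choice of background. For the scale factor $a=R_U{\rm e}^{H_0t}$, $t>0$, of ref. \cite{FGI} there is a single de Sitter end, and $T=1/(H_0R_U)$. Eqs. (\ref{half}) below, with $T/2$ replaced by $T$, then give $\langle\hat\Lambda\rangle\to4\kappa H_0/(\pi R_U)$ for $l=0$ and $k\to\infty$.

Earlier papers allowed an undetermined constant in $\hat\Lambda=C/r^2$ \cite{HYPER,OPERATOR}. With that constant the largest mean in Eq. (\ref{bound}) would be $C\Lambda$. So $C=1$, the choice of ref. \cite{FGI}, is the only one for which this maximum is the background value.

Some limitations should be stated. Eq. (\ref{main}) is a consistency relation valid for every $H$, and it does not predict the numerical value of $\Lambda$. It concerns expectation values only: the variance of $\hat\Lambda$ is infinite in the modes with $l=0$. The probability fluid does not react back on the metric, and $M$ remains a parameter. The energy condition in Eq. (\ref{bound}) is necessary, since every tachyonic level $n=3l+1$, $l\geq1$, also returns $\Lambda$. Finally, the class (\ref{ends}) excludes Universes with a big bang.

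\section{Appendix}

This appendix contains the proofs deferred above.

\subsection{The Gegenbauer functions}\label{appgeg}

Eq. (\ref{ode}) and the first of Eqs. (\ref{integrals}) are the differential equation and the orthogonality relation of the Gegenbauer polynomials \cite{GRADSHTEYN}. For the second, compare $u=u^q_N$ with $\tilde u=u^{q+\epsilon}_{N+\epsilon}$, $\epsilon>0$, whose polynomial factor has the same degree. Their Wronskian is $O(\sin^{2q+1}x)$ and vanishes at both ends. Hence Eq. (\ref{ode}) gives
\begin{equation}
\epsilon(2N+\epsilon)\int_0^\pi u\tilde u\,{\rm d}x=\epsilon(2q+1+\epsilon)\int_0^\pi\frac{u\tilde u}{\sin^2x}\,{\rm d}x.
\end{equation}
The integrands are uniformly bounded for small $\epsilon$. Dividing by $\epsilon$ and letting $\epsilon\to0$ proves the claim.

The three--term recurrence of the Gegenbauer polynomials takes the form
\begin{equation}
\cos x\;u^q_N=\alpha^q_Nu^q_{N+1}+\alpha^q_{N-1}u^q_{N-1},\qquad
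\alpha^q_N=\frac12\sqrt{\frac{(N-q)(N+q+1)}{N(N+1)}},
\label{cos}
\end{equation}
with the last term absent for $N=q+1$. The commutator of the operator in Eq. (\ref{ode}) with $\cos x$ is $\cos x+2\sin x\,{\rm d}/{\rm d}x$. Applying it to $u^q_N$ yields
\begin{equation}
\sin x\,\frac{{\rm d}u^q_N}{{\rm d}x}=N\left(\alpha^q_Nu^q_{N+1}-\alpha^q_{N-1}u^q_{N-1}\right).
\label{sin}
\end{equation}
Let $U_N=u^n_N(\eta)u^l_N(\chi)$. When Eqs. (\ref{cos}) and (\ref{sin}) are inserted in $\xi U_N$, the mixed products cancel:
\begin{equation}
\xi U_N=2N\left(\alpha^n_N\alpha^l_NU_{N+1}-\alpha^n_{N-1}\alpha^l_{N-1}U_{N-1}\right).
\end{equation}
Since $\xi r=0$, the normalisation (\ref{modes}) turns this into Eqs. (\ref{boost}) and (\ref{bn}).

\subsection{The long--time mean}\label{appmean}

Let $u$ be a finite combination of the $u^l_N$. Integration by parts gives the Hardy inequality
\begin{equation}
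0\leq\int_0^\pi\left|\frac{{\rm d}u}{{\rm d}\chi}-\frac{\cot\chi}{2}\,u\right|^2{\rm d}\chi
=\int_0^\pi\left(\left|\frac{{\rm d}u}{{\rm d}\chi}\right|^2-\frac{|u|^2}{4\sin^2\chi}-\frac{|u|^2}{4}\right){\rm d}\chi.
\end{equation}
By Eq. (\ref{ode}), the squared norm of $\hat N(uY^{lm}/\sin\chi)$ on $\mathbb{S}^3$ is at least $\int|{\rm d}u/{\rm d}\chi|^2{\rm d}\chi$. Summing over $l,m$, integrating over $t$ and passing to the closure, we obtain
\begin{equation}
\Vert\Phi/r\Vert\leq2H\left\Vert\frac{\hat N\Phi}{\cosh Ht}\right\Vert\leq2H\Vert\hat N\Phi\Vert.
\label{hardy}
\end{equation}

Suppose first that $\Phi$ contains only harmonics with $N\leq N_0$. The evolution is then governed by finitely many operators (\ref{pt}). Write $\Phi=\Phi_c+\sum_{n<N_0}\Phi_n$, with $\Phi_c$ in the continuous subspace and $\square\Phi_n=\mu_n\Phi_n$.

We use the RAGE theorem \cite{TESCHL}: if $B$ is bounded and relatively compact with respect to a self--adjoint $A$, then the time average of $\Vert B{\rm e}^{-{\rm i}sA}\psi\Vert^2$ tends to zero for every $\psi$ in the continuous subspace of $A$. Multiplication by $1/\cosh Ht$ is such an operator $B$ for (\ref{pt}). By the first inequality in (\ref{hardy}), the time average of $\Vert\Phi_c(s)/r\Vert^2$ therefore tends to zero. By the Cauchy--Schwarz inequality, so do the averages of the cross terms containing $\Phi_c$. Cross terms between different $\Phi_n$ oscillate and average to zero. What remains is $\sum_n\Vert\Phi_n/r\Vert^2$, and Eq. (\ref{lambda}) converts it into Eq. (\ref{mean}).

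For a general regular state, truncate at $N\leq N_0$. The truncation and $\hat N$ commute with the evolution. So (\ref{hardy}) bounds the error in $\Phi(s)/r$, uniformly in $s$, by a quantity that vanishes as $N_0\to\infty$. The right--hand side of Eq. (\ref{mean}) converges monotonically in the same limit. This completes the proof.

\subsection{The entropy matrix}\label{appent}

Set $H=1$, $\nu=n(n+1)$ and $L=l(l+1)$, with $n\geq1$. Neither $r$ nor $K$ mixes different $m$, so we fix $m$. Write $\Psi=U(\eta,\chi)Y^{lm}/r$, where at first $U$ is a finite combination of the $U_N$. Real and imaginary parts contribute separately, so we may take $U$ real.

Endow the square $0<\eta,\chi<\pi$ with the metric $\gamma=({\rm d}\eta^2-{\rm d}\chi^2)/\sin^2\eta$ and its area element ${\rm d}\sigma={\rm d}\eta\,{\rm d}\chi/\sin^2\eta$. Then $\Vert\Psi\Vert^2=\int U^2{\rm d}\sigma$ and $\Vert K\Psi\Vert^2=\int(\xi U)^2{\rm d}\sigma$. Eq. (\ref{ode}) implies
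\begin{equation}
\nabla^a\nabla_aU=WU,\qquad W=\nu-\frac{L}{r^2},
\end{equation}
where all derivatives and products refer to $\gamma$. Direct differentiation of $r=\sin\chi/\sin\eta$ gives
\begin{equation}
\nabla_a\nabla_br=r\gamma_{ab},\qquad\nabla r\cdot\nabla r=r^2-1=-\xi\cdot\xi,\qquad\xi\cdot\nabla r=0.
\end{equation}
Resolving $\nabla U$ along $\nabla r$ and $\xi$, we obtain
\begin{equation}
(\nabla r\cdot\nabla U)^2=(\xi U)^2+(r^2-1)\,\nabla U\cdot\nabla U.
\end{equation}

The tensor $\Theta_{ab}=\partial_aU\partial_bU-\frac12\gamma_{ab}(\nabla U\cdot\nabla U+WU^2)$ has trace $-WU^2$ and divergence $-\frac12U^2\partial_bW$. Define the current
\begin{equation}
J_a=r\,\Theta_{ab}\nabla^br-\tfrac14(r^2-1)\,\partial_a(U^2)+\tfrac14U^2\,\partial_a(r^2).
\end{equation}
Its first term has divergence
\begin{equation}
(\xi U)^2+\tfrac12(r^2-1)\left(\nabla U\cdot\nabla U-WU^2\right)-r^2WU^2-L\left(1-\frac1{r^2}\right)U^2.
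\end{equation}
The other two terms together have divergence
\begin{equation}
-\tfrac12(r^2-1)\left(\nabla U\cdot\nabla U+WU^2\right)+\tfrac12(3r^2-1)U^2.
\end{equation}
In the sum, both $\nabla U\cdot\nabla U$ and $L/r^2$ cancel:
\begin{equation}
\nabla^aJ_a=(\xi U)^2+\left[\nu+L-\tfrac12-\left(2\nu-\tfrac32\right)r^2\right]U^2.
\end{equation}

Now $U$ is $\sin^{n+1}\eta\,\sin^{l+1}\chi$ times a polynomial in $\cos\eta$ and $\cos\chi$. Hence $\Theta_{ab}=O(\sin^{2n}\eta)$. The components of $\nabla^br$ are bounded, and both $J_\eta$ and $J_\chi$ are $O(\sin\chi\,\sin^{2n-1}\eta)$. They vanish on the boundary of the square because $n\geq1$. Integrating $\nabla^aJ_a\,{\rm d}\sigma=(\partial_\eta J_\eta-\partial_\chi J_\chi)\,{\rm d}\eta\,{\rm d}\chi$ gives
\begin{equation}
(4\nu-3)\Vert r\Psi\Vert^2=2\Vert K\Psi\Vert^2+(2\nu+2L-1)\Vert\Psi\Vert^2.
\label{virial}
\end{equation}
This is Eq. (\ref{entropy}) for finite sums of modes.

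To extend it, note that the boosts ${\rm e}^{{\rm i}sK}$ are unitary and commute with $\square$, with rotations and with $r$. They therefore preserve the closed span of the $\Psi_N$. After rephasing the basis by powers of ${\rm i}$, Eq. (\ref{boost}) represents $K$ by a Jacobi matrix with zero diagonal and off--diagonal entries $b_N$. Since $\sum1/b_N=\infty$, Carleman's criterion \cite{AKHIEZER} makes this matrix essentially self--adjoint. Finite sums are thus a core for $K$, and Eq. (\ref{virial}) extends to its whole domain.

Conversely, suppose that $\Vert r\Psi\Vert<\infty$. The averages $\Psi_\epsilon=\epsilon^{-1}\int_0^\epsilon{\rm e}^{{\rm i}sK}\Psi\,{\rm d}s$ lie in the domain of $K$, converge to $\Psi$, and obey $\Vert r\Psi_\epsilon\Vert\leq\Vert r\Psi\Vert$. By Eq. (\ref{virial}) the norms $\Vert K\Psi_\epsilon\Vert$ are bounded. Hence $\Psi$ lies in the domain of $K$.

It remains to diagonalise $K$. For $A,B>0$, the monic polynomials orthogonal on $\mathbb{R}$ for the weight
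\begin{equation}
\left|\Gamma\left(A+\frac{{\rm i}\omega}{2}\right)\Gamma\left(B+\frac{{\rm i}\omega}{2}\right)\right|^2{\rm d}\omega
\label{weight}
\end{equation}
are continuous Hahn polynomials in $\omega/2$. By section 9.4 of ref. \cite{KOEKOEK}, they satisfy $\omega Q_j=Q_{j+1}+\beta_jQ_{j-1}$ with
\begin{equation}
\beta_j=\frac{j(j+2A-1)(j+2B-1)(j+2A+2B-2)}{(2j+2A+2B-3)(2j+2A+2B-1)}.
\end{equation}
Choose $A=(n+l+2)/2$ and $B=(|n-l|+1)/2$. Then $\beta_j=b_N^2$ for $j=N-\max(n,l)$. Because the Jacobi matrix is essentially self--adjoint, $K$ is unitarily equivalent to multiplication by $\omega$ on the $L^2$ space of the measure (\ref{weight}). This weight is positive on all of $\mathbb{R}$, so the spectrum is $\mathbb{R}$ and is purely absolutely continuous. In particular $\langle K^2\rangle$ can be arbitrarily small but never zero.

\subsection{High--frequency modes in the presence of matter}\label{appmatter}

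All estimates below are uniform for $\kappa$ in a compact subinterval of $(0,\infty)$. By Eq. (\ref{ends}), on $0<\eta\leq T/2$ we have
\begin{equation}
a^2=\frac{1}{H^2\eta^2}+O(1),\qquad 1+\frac{a''}{a}+\mu a^2=\frac{\kappa^2-1/4}{\eta^2}+R(\eta),
\end{equation}
with $R$ bounded. Let ${\cal J}(s)=\sqrt{\pi s/2}\,J_\kappa(s)$ and ${\cal Y}(s)=\sqrt{\pi s/2}\,Y_\kappa(s)$, whose Wronskian is $1$. With $h(s)=\min(s,1)$, they satisfy ${\cal J}=O(h^{1/2+\kappa})$ and ${\cal Y}=O(h^{1/2-\kappa})$. A solution $\varphi$ of Eq. (\ref{veq}) is defined by
\begin{equation}
\varphi(\eta)={\cal J}(N\eta)+\frac1N\int_0^\eta\left[{\cal Y}(N\eta){\cal J}(Ny)-{\cal J}(N\eta){\cal Y}(Ny)\right]R(y)\varphi(y)\,{\rm d}y.
\label{volterra}
\end{equation}
For $y\leq\eta$ the square bracket is $O\big(h(N\eta)^{1/2+\kappa}h(Ny)^{1/2-\kappa}\big)$. Hence the Volterra equation for $\varphi(\eta)/h(N\eta)^{1/2+\kappa}$ has a kernel of size $O(1/N)$. Iteration gives a solution that is continuous in $\kappa$, with
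\begin{equation}
\varphi(\eta)={\cal J}(N\eta)+O\left(N^{-1}h(N\eta)^{1/2+\kappa}\right).
\label{approx}
\end{equation}
By reduction of order, an independent solution behaves like $\eta^{1/2-\kappa}$. It is not square--integrable against $a^2{\rm d}\eta$. Every normalisable mode is therefore a multiple of $\varphi$ on $(0,T/2]$.

For large $s$ one has
\begin{equation}
{\cal J}(s)=\sin(s-\delta)+\frac{4\kappa^2-1}{8s}\cos(s-\delta)+O(s^{-2}),\qquad\delta=\frac{\pi\kappa}{2}-\frac\pi4.
\end{equation}
Moreover $\int_0^\infty J_\kappa^2(s)\,{\rm d}s/s=1/(2\kappa)$ \cite{GRADSHTEYN}. Together with Eq. (\ref{approx}), these facts give
\begin{equation}
\int_0^{T/2}\varphi^2\,{\rm d}\eta=\frac T4+O\left(\frac1N\right),\qquad
\int_0^{T/2}a^2\varphi^2\,{\rm d}\eta=\frac{\pi N}{4\kappa H^2}+O(1).
\label{half}
\end{equation}
Eq. (\ref{volterra}) and its derivative also give, at $\eta=T/2$,
\begin{equation}
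\left(\varphi,\frac{\varphi'}{N}\right)=\left(\sin\left(\frac{NT}{2}-\delta\right),\cos\left(\frac{NT}{2}-\delta\right)\right)+O\left(\frac1N\right).
\label{midpoint}
\end{equation}

The same construction at the other end, in the variable $T-\eta$, produces a solution $\tilde\varphi$ with the same estimates. Up to normalisation, a mode equals $\varphi$ on the first half of the interval and $c\tilde\varphi$ on the second. Matching $v^2+v'^2/N^2$ at the midpoint gives $c^2=1+O(1/N)$. Adding the two halves,
\begin{equation}
\langle a^{-2}\rangle=\frac{T\kappa H^2}{\pi N}\left[1+O\left(\frac1N\right)\right],
\end{equation}
and Eq. (\ref{product}) yields Eq. (\ref{matter}).

Finally, a mode exists exactly when the Wronskian of $\varphi$ and $\tilde\varphi$ vanishes. By Eq. (\ref{midpoint}), this Wronskian is $\pm N[\cos(NT-\pi\kappa)+O(1/N)]$. Choose integers $N\to\infty$ for which the distance from $NT/\pi$ to $\mathbb{Z}$ tends to zero; they exist by Dirichlet's approximation theorem. For any fixed small $\epsilon>0$, the Wronskian then has opposite signs at $\kappa=3/2\pm\epsilon$ once $N$ is large. By continuity it has zeros tending to $\kappa=3/2$. These give the modes with $\mu\to0$ used in Eq. (\ref{tall}).

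\begin{thebibliography}{99}

\bibitem{AKHIEZER} N.I. Akhiezer, {\it The Classical Moment Problem}, Oliver and Boyd (1965).

\bibitem{BAJALAN} M. Bajalan, J.-P. Gazeau and H. Pejhan, {\it de Sitter scalar discrete series: Gupta--Bleuler structure and holography}, arXiv:2607.17124.

\bibitem{BEGGS} E. Beggs and S. Majid, {\it Klein--Gordon flow on FLRW spacetimes}, arXiv:2501.18295.

\bibitem{BEZ} N. Bez and M. Sugimoto, {\it Optimal forward and reverse estimates of Morawetz and Kato--Yajima type with angular smoothing index}, arXiv:1409.5843.

\bibitem{CABRERA} D. Cabrera, P. Fern\'andez de C\'ordoba and J.M. Isidro, {\it Boltzmann entropy of a Newtonian Universe}, arXiv:1703.08082.

\bibitem{EMERGENT} J.C. Castro-Palacio, P. Fern\'andez de C\'ordoba and J.M. Isidro, {\it The cosmological constant of emergent spacetime in the Newtonian approximation}, arXiv:2006.06291.

\bibitem{HYPER} J.C. Castro-Palacio, P. Fern\'andez de C\'ordoba, R. Gallego Torrom\'e and J.M. Isidro, {\it Hyperbolic space in the Newtonian limit: the cosmological constant}, arXiv:2202.03230.

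\bibitem{DEREZINSKI} J. Derezi\'nski and C. Ga{\ss}, {\it Propagators in curved spacetimes from operator theory}, arXiv:2409.03279.

\bibitem{ENAYATI} M. Enayati, J.-P. Gazeau, H. Pejhan and A. Wang, {\it The de Sitter group and its representations: a window on the notion of de Sitterian elementary systems}, arXiv:2201.11457.

\bibitem{FLAT} P. Fern\'andez de C\'ordoba, R. Gallego Torrom\'e, S. Gavasso and J.M. Isidro, {\it On the cosmological constant of flat FLRW spacetime}, arXiv:2206.05993.

\bibitem{OPERATOR} P. Fern\'andez de C\'ordoba, R. Gallego Torrom\'e, S. Gavasso and J.M. Isidro, {\it On the cosmological constant as a quantum operator}, arXiv:2207.14611.

\bibitem{FGI} P. Fern\'andez de C\'ordoba, S. Gavasso and J.M. Isidro, {\it Analysis of observables in FLRW spacetime}, arXiv:2510.18747.

\bibitem{GAO} S. Gao and R.M. Wald, {\it Theorems on gravitational time delay and related issues}, Class. Quantum Grav. {\bf 17} (2000) 4999.

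\bibitem{GIBBONS} G.W. Gibbons and S.W. Hawking, {\it Cosmological event horizons, thermodynamics, and particle creation}, Phys. Rev. D {\bf 15} (1977) 2738.

\bibitem{GRADSHTEYN} I.S. Gradshteyn and I.M. Ryzhik, {\it Table of Integrals, Series, and Products}, Academic Press (2007).

\bibitem{SPHERE} J.M. Isidro, P. Fern\'andez de C\'ordoba and J.C. Castro-Palacio, {\it Spherical space in the Newtonian limit: the cosmological constant}, arXiv:2103.15424.

\bibitem{JACOBSON} T. Jacobson, {\it Thermodynamics of spacetime: the Einstein equation of state}, Phys. Rev. Lett. {\bf 75} (1995) 1260.

\bibitem{KOEKOEK} R. Koekoek, P.A. Lesky and R.F. Swarttouw, {\it Hypergeometric Orthogonal Polynomials and Their $q$--Analogues}, Springer (2010).

\bibitem{LANDAU} L.D. Landau and E.M. Lifshitz, {\it Quantum Mechanics}, \S 23, Pergamon (1977).

\bibitem{LEBLOND} F. Leblond, D. Marolf and R.C. Myers, {\it Tall tales from de Sitter space I: renormalization group flows}, arXiv:hep-th/0202094.

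\bibitem{MADELUNG} E. Madelung, {\it Quantentheorie in hydrodynamischer Form}, Z. Phys. {\bf 40} (1927) 322.

\bibitem{OZAWA} T. Ozawa and K.M. Rogers, {\it Sharp Morawetz estimates}, J. Anal. Math. {\bf 121} (2013) 163.

\bibitem{SIMON} B. Simon, {\it Best constants in some operator smoothness estimates}, J. Funct. Anal. {\bf 107} (1992) 66.

\bibitem{STRICHARTZ} R.S. Strichartz, {\it Harmonic analysis on hyperboloids}, J. Funct. Anal. {\bf 12} (1973) 341.

\bibitem{TESCHL} G. Teschl, {\it Mathematical Methods in Quantum Mechanics}, American Mathematical Society (2014).

\bibitem{VERLINDE} E. Verlinde, {\it On the origin of gravity and the laws of Newton}, JHEP {\bf 04} (2011) 029.

\end{thebibliography}
\end{document}
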